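\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{Fact}{Fact}
\newtheorem*{Main}{Main Theorem}
\newtheorem*{Conjecture}{Conjecture}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\E}{{\mathcal{E}}}
\newcommand{\area}{\mathrm{Area}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[The first eigenvalue in genus two]{A short proof of the Nayatani--Shoda theorem on the first eigenvalue of the Laplacian in genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Nayatani and Shoda proved that a family of singular metrics, including one on the Bolza surface, maximizes the area-normalized first eigenvalue of the Laplacian in genus two. We deduce their theorem, with the optimal range of the parameter, from one inequality for the Fourier coefficients of a function vanishing on an arc.
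\end{abstract}

\maketitle

\section*{Introduction}

For a Riemannian metric $ds^2$ on a closed orientable surface $M$, denote by $\lambda_1(ds^2)$ the least positive eigenvalue of the Laplacian, and consider the scale-invariant product
$$
\Lambda(ds^2)=\lambda_1(ds^2)\cdot\area(ds^2).
$$
Its supremum is $8\pi$ on the sphere (Hersch \cite{Hersch}) and $8\pi^2/\sqrt3$ on the torus (Nadirashvili \cite{Nadirashvili}). For the next genus, the starting point is the following bound.

\begin{Fact}[Yang--Yau \cite{YangYau}]
Every metric on a closed orientable surface of genus two satisfies $\Lambda(ds^2)\leq16\pi$.
\end{Fact}

The candidates for equality are double covers of the unit sphere. Given $0<\theta<\pi/2$, write $B_\theta$ for the compact Riemann surface of genus two with equation
$$
w^2=z(z^4+2\cos2\theta\cdot z^2+1).
$$
The function $g_\theta(z,w)=z$ has degree two, so it pulls the round metric of $S^2=\overline{\C}$ back to a singular metric $ds^2_\theta$ of area $8\pi$. The surface $B_{\pi/4}$ is the Bolza surface.

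\begin{Conjecture}[Jakobson--Levitin--Nadirashvili--Nigam--Polterovich \cite{JLNNP}]
The metric $ds^2_{\pi/4}$ has $\lambda_1=2$, and so attains the bound $16\pi$.
\end{Conjecture}

Nayatani and Shoda \cite{NS} proved the conjecture and found all $\theta$ for which $\lambda_1(ds^2_\theta)=2$. Our purpose is to give a short proof of their result.

\begin{Main}
There is a number $\theta_1$, with $0.65<\theta_1<0.66$, such that
$$
\lambda_1(ds^2_\theta)=2\quad\text{and}\quad\Lambda(ds^2_\theta)=16\pi
\qquad\text{whenever }\ \theta_1\leq\theta\leq\pi/2-\theta_1.
$$
For all other $\theta\in(0,\pi/2)$, one has $\lambda_1(ds^2_\theta)<2$.
\end{Main}

The interval obtained in \cite[\S 2]{NS} is also optimal, so $\theta_1$ is the same number as in that paper.

Jakobson et al.\ used symmetry to reduce the conjecture to a mixed Dirichlet--Neumann problem, which they studied numerically. The proof in \cite{NS}, the only earlier one known to us, follows the eigenvalues as $\theta$ moves away from the degenerate value $0$. It finds all crossings of the level $2$ by means of the correspondence of Ejiri--Kotani and Montiel--Ros between eigenfunctions and branched minimal surfaces. This leads to a period problem in six complex unknowns and to a series of estimates for elliptic integrals.

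We keep the decomposition by symmetry from \cite{JLNNP, NS}, but then estimate the Rayleigh quotient directly for each $\theta$. Separation of variables leaves a quadratic form on the circle with a single negative coefficient. To show that this form is nonnegative on the functions vanishing on an arc, it is enough to exhibit one element of its kernel there, and we write one down using Legendre functions. Minimal surfaces, periods and continuity of the spectrum are not needed.

The tools are classical. The spectrum of the two-sheeted sphere with two branch points was computed by Nayatani \cite{Nayatani}. Our form on the circle is that of the Dirichlet-to-Neumann map of a Jacobi operator, a familiar device in index problems (see, e.g., \cite[\S 2.1]{Tran}). The use of Mehler's integral to solve mixed boundary problems comes from the theory of dual trigonometric series; see Tranter \cite{Tranter}.

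In \S 1 we introduce the form on the circle. In \S 2 we state a lemma on its sign and derive the Main Theorem. The lemma is proved in \S 3, and the Appendix contains the arithmetic that locates $\theta_1$.

\section{The index form on a two-sheeted hemisphere}

For a complex-valued function $u$ on $B_\theta$, set
$$
Q(u)=\int_{B_\theta}\bigl(|du|^2-2|u|^2\bigr)\,da,
$$
where the norm and the area element are those of $ds^2_\theta$. As usual, $\lambda_1(ds^2_\theta)$ is the infimum of $\int|du|^2da\big/\int|u|^2da$ over nonzero functions with $\int u\,da=0$. Smooth, Lipschitz and $H^1$ functions give the same infimum. The pull-backs of the linear functions on $S^2$ show that $\lambda_1(ds^2_\theta)\leq2$. Hence $\lambda_1(ds^2_\theta)=2$ if and only if $Q\geq0$ on functions of mean zero.

Let $\Omega=\{|z|<1\}\subset B_\theta$. The polynomial $s^2+2\cos2\theta\cdot s+1$ has its zeros on the unit circle, so it has a square root $R(s)$ that is continuous on the closed unit disk and holomorphic inside. The map
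$$
\zeta\longmapsto(z,w)=\bigl(\zeta^2,\ \zeta R(\zeta^4)\bigr)
$$
identifies the open unit disk with $\Omega$ and is continuous up to the boundary. In the coordinates $\zeta=e^{t+i\alpha}$, $t<0$, we have
$$
ds^2_\theta=4\sech^2(2t)\,(dt^2+d\alpha^2),
$$
which does not depend on $\theta$. Let $Q_\Omega$ be the part of the integral $Q$ taken over $\Omega$.

For $f$ on $\T=\R/2\pi\Z$, write $\hat f(n)=\frac1{2\pi}\int_\T f(\psi)e^{-in\psi}d\psi$, and define
$$
\E(f)=\sum_{n\in\Z}m_n|\hat f(n)|^2,\qquad
m_n=\frac{(4n-1)(4n+3)}{|4n+1|}.
$$
Here $m_0=-3$ and all other $m_n$ are positive. Thus $\E(f)$ is well defined in $(-\infty,\infty]$. It is unchanged by translations of $f$.

If $u$ is a function on the closed unit disk with $u(i\zeta)=iu(\zeta)$, then
$$
f(\psi)=e^{-i\psi/4}\,u(e^{i\psi/4})
$$
is a function on $\T$, which we call the {\em boundary function} of $u$.

\begin{Proposition}\label{hemisphere}
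Let $u$ be continuous on the closed unit disk and smooth inside, with finite Dirichlet integral and $u(i\zeta)=iu(\zeta)$. Then its boundary function $f$ satisfies
$$
Q_\Omega(u)\geq2\pi\,\E(f).
$$
Every $f\in C^\infty(\T)$ is the boundary function of such a $u$, smooth on the closed disk, for which equality holds.
\end{Proposition}

\begin{proof}
The Fourier series of $u$ in $\alpha$ has the form $\sum u_n(t)e^{i(4n+1)\alpha}$, with $u_n(0)=\hat f(n)$. Also $u_n(t)\to0$ as $t\to-\infty$, because $u$ vanishes at $\zeta=0$. Put $k_n=|4n+1|$. By Parseval's identity,
$$
Q_\Omega(u)=2\pi\sum_{n\in\Z}\int_{-\infty}^0
\Bigl(|u_n'|^2+\bigl(k_n^2-8\sech^22t\bigr)|u_n|^2\Bigr)dt.
$$
The function
$$
h_n(t)=\Bigl(1-\frac2{k_n}\tanh2t\Bigr)e^{k_nt}
$$
is positive for $t\leq0$ and satisfies
$$
h_n''=(k_n^2-8\sech^22t)\,h_n,\qquad h_n(0)=1,\qquad h_n'(0)=k_n-\frac4{k_n}=m_n.
$$
In terms of the bounded function $\tau_n=h_n'/h_n$, the $n$-th integrand is therefore
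$$
|u_n'-\tau_nu_n|^2+\bigl(\tau_n|u_n|^2\bigr)',
$$
and its integral is at least $m_n|\hat f(n)|^2$. For smooth $f$, equality holds for $u=\sum\hat f(n)h_n(t)e^{i(4n+1)\alpha}$. This function is smooth on the closed disk, since $\hat f(n)$ decays rapidly, $e^{k_nt+i(4n+1)\alpha}$ is a power of $\zeta$ or $\overline\zeta$, and $\tanh2t=(|\zeta|^4-1)/(|\zeta|^4+1)$.
\end{proof}

\section{Proof of the Main Theorem}

We shall use the following lemma, which is proved in \S 3. Its second part is needed only for the optimality of the interval.

\begin{Lemma}\label{arc}
There is a number $\theta_1\in(0.65,\,0.66)$ such that the following hold for each closed arc $I\subset\T$ of length $|I|$.
\begin{enumerate}
\item[(i)] If $|I|\geq4\theta_1$, then $\E(f)\geq0$ for every continuous $f$ vanishing on $I$.
\item[(ii)] If $|I|<4\theta_1$, then $\E(f)<0$ for some smooth $f$ vanishing on $I$.
\end{enumerate}
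\end{Lemma}

Consider the commuting isometries
$$
\varphi(z,w)=(-z,\,iw),\qquad
\sigma(z,w)=(1/\overline z,\ \overline w/\overline z^{\,3})
$$
of $B_\theta$, of orders four and two. The map $\varphi$ acts on $\Omega$ by $\zeta\mapsto i\zeta$, and its square is the hyperelliptic involution $j(z,w)=(z,-w)$. The map $\sigma$ exchanges $\Omega$ with $\{|z|>1\}$.

At the boundary point $\zeta=e^{i\psi/4}$ we have
$$
(w/\zeta^3)^2=2(\cos\psi+\cos2\theta),
$$
and $\sigma$ fixes $z$ and conjugates $w/\zeta^3$. Consequently
\begin{equation}\label{arcs}
\begin{aligned}
\sigma&=j&&\text{over }I_+=\{\cos\psi\leq-\cos2\theta\},&\quad|I_+|&=4\theta,\\
\sigma&=\mathrm{id}&&\text{over }I_-=\{\cos\psi\geq-\cos2\theta\},&\quad|I_-|&=2\pi-4\theta.
\end{aligned}
\end{equation}

Suppose that $\theta_1\leq\theta\leq\pi/2-\theta_1$, so that both arcs have length at least $4\theta_1$. Let $u$ be smooth with mean zero. We must show that $Q(u)\geq0$. The components of $u$ in the joint eigenspaces of $\varphi$ and $\sigma$ have mean zero and are mutually orthogonal for $Q$. So we may assume that
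$$
u\circ\varphi=\omega u,\quad\omega^4=1,\qquad u\circ\sigma=\pm u.
$$

If $\omega^2=1$, then $u\circ j=u$. Thus $u$ is the pull-back of a Lipschitz function of mean zero on $S^2$, and $Q(u)\geq0$ because $\lambda_1(S^2)=2$.

Otherwise $u\circ j=-u$, and after replacing $u$ by $\overline u$ if necessary, $\omega=i$. By \eqref{arcs}, the relation $u\circ\sigma=\pm u$ forces the boundary function $f$ to vanish on $I_\pm$. Proposition \ref{hemisphere} and Lemma \ref{arc} (i) give
$$
Q(u)=2Q_\Omega(u)\geq4\pi\,\E(f)\geq0.
$$
Hence $\lambda_1(ds^2_\theta)=2$ and $\Lambda(ds^2_\theta)=16\pi$.

For any other $\theta$, one of the arcs $I_\pm$ is shorter than $4\theta_1$. Take $f$ as in Lemma \ref{arc} (ii) for this arc, and let $u$ be the function giving equality in Proposition \ref{hemisphere}. Extend $u$ from $\Omega$ to $B_\theta$ by $u\circ\sigma=\pm u$, with the corresponding sign. By \eqref{arcs}, the two pieces agree along $|z|=1$ and tend to zero at the ramification points there. The resulting function is Lipschitz, and it has mean zero because it is odd under $j$. Since $Q(u)=4\pi\E(f)<0$, we get $\lambda_1(ds^2_\theta)<2$. \qed

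\section{Proof of Lemma \ref{arc}}

We shall construct a function $f_0$ that vanishes on an arc, while the function with Fourier coefficients $m_n\hat f_0(n)$ vanishes off that arc.

For $\nu\in\R$ and $-1<x<1$, the Legendre function is
\begin{equation}\label{series}
P_\nu(x)=\sum_{n=0}^\infty\frac{(-\nu)_n(\nu+1)_n}{(n!)^2}\Bigl(\frac{1-x}2\Bigr)^n,
\end{equation}
where $(a)_n=a(a+1)\cdots(a+n-1)$. We use the standard identities
\begin{gather}
P_{-\nu-1}=P_\nu,\qquad P_n(-x)=(-1)^nP_n(x)\quad(n=0,1,2,\dots),\label{symmetry}\\
(\nu+1)P_{\nu+1}(x)=(2\nu+1)xP_\nu(x)-\nu P_{\nu-1}(x),\label{recurrence}\\
P_\nu(\cos\beta)=\frac1\pi\int_{-\beta}^{\beta}
\frac{e^{-i(\nu+1/2)\psi}}{\sqrt{2\cos\psi-2\cos\beta}}\,d\psi\quad(0<\beta<\pi),\label{mehler}
\end{gather}
the last being Mehler's integral; see \cite[14.3.1, 14.7.17, 14.10.3, 14.12.1]{DLMF}.

By \eqref{mehler}, $P_{1/4}$ and $P_{-1/4}$ are positive on $[-\frac12,\frac12]$. On this interval, set
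$$
r(x)=\frac{P_{1/4}(x)}{P_{-1/4}(x)},\qquad
\Phi(x)=2r(x)-2x+r(-x)-\frac1{r(-x)}.
$$
Summing \eqref{series} gives $\Phi(0.25)>0>\Phi(0.26)$; the details are in the Appendix. Fix a zero $c\in(0.25,\,0.26)$ of $\Phi$, and define
$$
\theta_1=\tfrac12\arccos c.
$$
Since $\cos1.32<0.25$ and $\cos1.3>0.26$, we have $0.65<\theta_1<0.66$.

Put $p=r(c)$ and $q=r(-c)$. Let $L(\nu)$ be the affine function with $L(-\frac14)=p$ and $L(\frac14)=1/q$, and set
\begin{align*}
Y(\nu)&=L(\nu)P_\nu(c)+4\nu P_{\nu-1}(c),\\
Z(\nu)&=L(\nu)P_\nu(-c)-4\nu P_{\nu-1}(-c).
\end{align*}
By \eqref{symmetry} and \eqref{recurrence}, we have $P_{-5/4}=P_{1/4}$, $P_{-3/4}=P_{-1/4}$ and
$$
3P_{-7/4}(x)=3P_{3/4}(x)=2xP_{-1/4}(x)+P_{1/4}(x).
$$
Since $L(-\frac34)=2p-1/q$, it follows that
\begin{equation}\label{zeros}
Y(-\tfrac14)=0,\qquad Z(\tfrac14)=0,\qquad Z(-\tfrac34)=\Phi(c)P_{-1/4}(-c)=0.
\end{equation}
For $n\in\Z$, let $\varepsilon_n$ be the sign of $4n+1$. By \eqref{symmetry}, $P_n(-c)=\varepsilon_n(-1)^nP_n(c)$ for all integers $n$. As $n\varepsilon_{n-1}=n\varepsilon_n$, this gives
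\begin{equation}\label{integers}
(-1)^nZ(n)=\varepsilon_nY(n),\qquad n\in\Z.
\end{equation}

We now divide out the zeros \eqref{zeros}. Let $W_\beta$ be the space of functions
$$
F(\nu)=\frac1{2\pi}\int_{-\beta}^\beta\rho(\psi)e^{-i\nu\psi}d\psi
$$
with an integrable density $\rho$. If $F\in W_\beta$ vanishes at $a\in\R$, then integration by parts shows that $F/(\nu-a)\in W_\beta$, with density
$$
i\int_{-\beta}^\psi e^{ia(\psi-s)}\rho(s)\,ds.
$$
This density is continuous and vanishes at $\pm\beta$. If instead $F=F_0+\nu F_1$ with $F_0,F_1\in W_\beta$, and $F(a)=0$, we still have
$$
\frac F{\nu-a}=F_1+\frac{F_0+aF_1}{\nu-a}\in W_\beta.
$$

By \eqref{mehler}, $Y$ and $Z$ have the form $F_0+\nu F_1$, with $\beta=2\theta_1$ and $\beta=\pi-2\theta_1$ respectively. Therefore
$$
\frac{Y(\nu)}{4\nu+1}\in W_{2\theta_1},\qquad
\frac{Z(\nu)}{(4\nu-1)(4\nu+3)}\in W_{\pi-2\theta_1},
$$
and the density of the second function is continuous and vanishes at the endpoints. Extend both densities by zero to $\T$, and translate the second by $\pi$. Writing $J=[-2\theta_1,2\theta_1]$, we obtain an integrable function $y$ vanishing off $J$ and a continuous function $f_0$ vanishing on $J$, with
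$$
\hat y(n)=\frac{Y(n)}{4n+1},\qquad
\hat f_0(n)=\frac{(-1)^nZ(n)}{(4n-1)(4n+3)}.
$$
From \eqref{integers} and $Z(0)=L(0)=\frac12(p+1/q)>0$, we conclude that
\begin{equation}\label{kernel}
m_n\hat f_0(n)=\hat y(n)\quad(n\in\Z),\qquad\hat f_0(0)\neq0.
\end{equation}

To prove (i), we may assume after a translation that $f$ vanishes on $J$. Introduce the Hermitian forms
$$
\E_N(f,h)=\sum_{|n|<N}\Bigl(1-\frac{|n|}N\Bigr)m_n\hat f(n)\overline{\hat h(n)}.
$$
By monotone convergence, $\E_N(h,h)\to\E(h)$ for every continuous $h$. The Fej\'er means of $f$ converge uniformly to $f$, so \eqref{kernel} gives
$$
\lim_{N\to\infty}\E_N(f,f_0)=\frac1{2\pi}\int_\T f\,\overline y\,d\psi=0.
$$
This applies in particular to $f=f_0$. Hence $\E(f_0)=0$, and $\E(f)=\E(f-af_0)$ for every $a\in\C$. Choose $a=\hat f(0)/\hat f_0(0)$. Then the term $n=0$ of $\E(f-af_0)$ vanishes and all the others are nonnegative. Thus $\E(f)\geq0$.

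To prove (ii), we may assume that $I$ lies in the interior of $J$. Take a smooth $\eta\geq0$ with $\hat\eta(0)=1$, supported so near $0$ that the convolution $f$ given by $\hat f=\hat\eta\hat f_0$ vanishes on $I$. For $n\neq0$ we have $|\hat\eta(n)|<1$, and $\E(f_0)=0$ says that
$$
\sum_{n\neq0}m_n|\hat f_0(n)|^2=3|\hat f_0(0)|^2>0.
$$
Therefore $\E(f)<0$. \qed

\section*{Appendix}

We check that $\Phi(0.25)>0>\Phi(0.26)$. With $s=(1-x)/2$, the series \eqref{series} reads
$$
P_{-1/4}(x)=1+\sum_{n\geq1}a_ns^n,\qquad P_{1/4}(x)=1-\sum_{n\geq1}b_ns^n,
$$
where
$$
a_n=\prod_{l=1}^n\frac{(4l-3)(4l-1)}{16l^2},\qquad b_n=\frac{4n+1}{4n-1}\,a_n.
$$
Keeping the terms with $n\leq7$ gives the following partial sums, each correct to within $10^{-5}$.
$$
\begin{array}{c|cccc}
x&0.25&-0.25&0.26&-0.26\\ \hline
1+\sum_{n=1}^7a_ns^n&1.08997&1.19011&1.08841&1.19272\\[2pt]
1-\sum_{n=1}^7b_ns^n&0.85818&0.71538&0.86050&0.71183
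\end{array}
$$
Both sequences are positive and decreasing, and $a_8<b_8<0.03$. So each omitted sum lies between $0$ and $0.03\,s^8/(1-s)$. This bound is less than $0.00002$ at $x=0.25$ and less than $0.00187$ at $x=-0.25$. Hence
\begin{align*}
r(0.25)&>\frac{0.85815}{1.09}>0.7872,&r(-0.25)&>\frac{0.7135}{1.192}>0.5985,\\
r(0.26)&<\frac{0.8606}{1.0884}<0.791,&r(-0.26)&<\frac{0.7119}{1.1927}<0.597.
\end{align*}
The expression defining $\Phi(x)$ is increasing in the positive quantities $r(x)$ and $r(-x)$. It follows that
$$
\Phi(0.25)>1.6729-\frac1{0.5985}>0.002,\qquad
\Phi(0.26)<1.659-\frac1{0.597}<-0.016.
$$

\end{document}
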